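# ASYMPTOTICS AND OSCILLATIONS FOR INVARIANT SETS OF EWENS PERMUTATIONS

Claude

*Autonomous unpublished manuscript*

Let $p_\theta(k)$ be the limiting probability that a large Ewens permutation with parameter $\theta$ fixes some set of size $k$. We find the asymptotics of $p_\theta(k)$ for every $\theta\ge 1/\log 4$. For $1/\log4<\theta<1/\log 2$ the formula contains a periodic function of $\log_2k$, and we prove that this function is nonconstant for all $\theta$ outside a discrete subset of the interval. No periodic factor appears at the endpoints or beyond them. At $\theta=1/\log 4$ we also obtain an asymptotic formula which is uniform in the size of the permutation. These results answer two questions of Burnette.

**1. Introduction.** A permutation *fixes* a set if the set is a union of its cycles. For instance, a permutation with cycle lengths $1,3,3,8$ fixes sets of all sizes up to 15 except 2, 5, 10 and 13. Under the *Ewens distribution* with parameter $\theta>0$, a permutation of $n$ points with $c$ cycles has probability proportional to $\theta^c$. Let $I_{n,k}$ be the number of fixed sets of size $k$, and put

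$$i_\theta(n,k)=\mathbb P(I_{n,k}>0),\qquad p_\theta(k)=\lim_{n\to\infty}i_\theta(n,k).$$

Estimating these probabilities is the permutation analogue of the multiplication table problem of Erdős.

There are two critical values, $\theta_-=1/\log4$ and $\theta_+=1/\log2$. We write

$$\mu=\theta\log2,\qquad \sigma=-\log_2\mu,\qquad \delta=(\mu-1-\log\mu)/\log2 .$$

For each fixed $\theta$, uniformly in $2\le k\le n/2$,

$$(1)\qquad i_\theta(n,k)\asymp\begin{cases}k^{\theta-1},&\theta<\theta_-,\\ k^{\theta-1}(\log k)^{-1/2},&\theta=\theta_-,\\ k^{-\delta}(\log k)^{-3/2},&\theta_-<\theta<\theta_+,\\ (\log k)^{-1/2},&\theta=\theta_+,\\ 1,&\theta>\theta_+.\end{cases}$$

This is due to Eberhard, Ford and Green [5] for $\theta=1$, following Ford's work on divisors [6], and to Burnette ([4], Theorem B) in general. Schlitt [11] found the transition at $1/\log4$ for integers with restricted prime factors.

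Asymptotic formulas are known in two cases. Burnette [4] obtained one for $\theta<\theta_-$. For $\theta=1$, Green and Sawhney [8] proved that $p_1(k)k^\delta(\log k)^{3/2}$ is asymptotic to a periodic function of $\log_2k$. They conjectured that this function is not constant, so it remained possible that the probability does not oscillate at all. Burnette ([4], Section 6) asked whether periodic factors occur at other parameters. He also asked whether, at $\theta_-$, the ratio $\sqrt{\log k}\,i_\theta(n,k)/\mathbb EI_{n,k}$ converges for fixed $d=n-2k$, and whether for $d\to\infty$ a limit can depend on the growth of $d$.

We show that there is a subordinator, not depending on $\theta$, whose Laplace exponent $\Phi$ governs the whole range $\theta_-<\theta<\theta_+$. With $\gamma$ denoting Euler's constant,

$$(2)\qquad p_\theta(k)\sim\frac{f_\theta(\log_2k)}{k^{\delta}(\log k)^{3/2}},\qquad f_\theta(y)=e^{\gamma(\theta_+-\theta)}\sum_{j\in\mathbb Z}2^{-\sigma(j-y)}\Phi(2^{j-y}).$$

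The Fourier coefficients of all the functions $f_\theta$ are thus given by a single Mellin transform. It follows that $f_\theta$ is nonconstant except possibly at isolated values of $\theta$. We do not decide whether $\theta=1$ is one of these values, so the conjecture of [8] itself remains open.

At $\theta_-$ we prove that Burnette's ratio has a limit $c_d$ for each $d$, and a single limit $c_\infty$ however $d$ tends to infinity. Finally, $\sqrt{\log k}\,p_\theta(k)$ converges for $\theta=\theta_+$, and $p_\theta(k)$ converges for $\theta>\theta_+$. Together with [4], this determines the asymptotics of $p_\theta(k)$ for every $\theta$.

The use of random walk barriers comes from [5, 6]. The statistics $\tau$ and $\rho$ of Section 4, and the Poisson approximation involving their product, are due to Green and Sawhney [8]. We give a self-contained proof of that approximation by resampling one block of cycles. The estimate (1) is used only in Lemma 2.1 and to see that the limits are positive.

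Section 2 introduces the Poisson model, and Section 3 contains the moment estimates. Sections 4, 5 and 6 treat the oscillatory range, the point $\theta_-$ and the range $\theta\ge\theta_+$. Ballot estimates are collected in the Appendix. We write $X\ll Y$ for $X=O(Y)$, and constants may depend on $\theta$.

**2. The Poisson model.** Let $\ell_j=(1+1/2+\cdots+1/j)/\log2$, with $\ell_0=0$. Give each $t\in(\ell_{j-1},\ell_j]$ the *label* $a(t)=j$, so that $2^t/e\le a(t)\le2^t$. For a finite set $A\subset(0,\infty)$ put $A_t=A\cap(0,t]$ and

$$T(A)=\sum_{t\in A}a(t),\qquad r_A(m)=\#\{U\subset A:T(U)=m\},\qquad \Sigma(A)=\{m:r_A(m)>0\}.$$

We write $A+t$ and $A-t$ for the addition and removal of a point.

Under $\mathbb P_\mu$, let $A$ be a Poisson process of rate $\mu$ on $(0,\ell]$. The label $j$ then has a Poisson$(\theta/j)$ multiplicity. The following facts are standard [3]. For $\ell\ge\ell_k$ we have $p_\theta(k)=\mathbb P_\mu(k\in\Sigma(A))$. For $\ell=\ell_n$, the labels conditioned on $T(A)=n$ are the Ewens cycle lengths. Without conditioning, $T(A)/n$ converges to the generalized Dickman law, which is continuous and charges every interval $(0,\varepsilon)$.

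We repeatedly use the Mecke formula [9], $\mathbb E_\mu\sum_{t\in A}f(t,A-t)=\mu\int_0^\ell\mathbb E_\mu f(t,A)\,dt$. Since the measure $a(t)\,dt$ gives every label the same mass $1/\log 2$, it implies

$$(3)\qquad \mathbb E_\mu\sum_{t\in A}a(t)f(a(t),A-t)=\theta\,\mathbb E_\mu\sum_{j\le a(\ell)}f(j,A),\qquad f\ge0 .$$

Take $\ell=\ell_n$. By (3), deleting the cycle through a uniformly chosen point of an Ewens permutation leaves the labels of $A$ conditioned on $T(A)<n$. A fixed set either avoids that cycle or has a complement which does. Hence

$$(4)\qquad I_{n,k}\ \text{ is distributed as }\ r_A(k)+r_A(n-k)\ \text{ given }\ T(A)<n .$$

LEMMA 2.1. *For every $\theta$, we have $i_\theta(n,k)\sim p_\theta(k)$ as $n/k\to\infty$.*

PROOF. Let $\mathcal E=\{k\in\Sigma(A)\}$. Then $\mathbb P_\mu(\mathcal E\mid T(A)<n)$ is the probability that some fixed $k$-set avoids the chosen point. It therefore lies between $(1-k/n)i_\theta(n,k)$ and $i_\theta(n,k)$.

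Let $T'$ be the sum of the labels not exceeding $k$. By (3) and (1),

$$\mathbb E_\mu[T';\mathcal E]\le\theta\sum_{j\le k}\bigl(p_\theta(k)+p_\theta(k-j)\bigr)\ll kp_\theta(k).$$

So $T'/n\to0$ in probability, both unconditionally and given $\mathcal E$. As $T(A)-T'$ is independent of $\mathcal E$, we get $\mathbb P_\mu(T(A)<n\mid\mathcal E)\sim\mathbb P_\mu(T(A)<n)$. Bayes' formula completes the proof. □

From now on $\mathbb P=\mathbb P_1$. Define

$$S_t=|A_t|-t,\qquad S_t^*=\max_{s\le t}S_s,\qquad S^*=S^*_\ell,\qquad Y=S^*-S_\ell .$$

For any event $\mathcal F$, changing the rate gives

$$(5)\qquad \mathbb P_\mu(\mathcal F)=2^{-\delta\ell}\,\mathbb E[2^{-\sigma S_\ell};\mathcal F].$$

**3. Counting the subset sums.** In this section $\theta_-\le\theta\le\theta_+$, that is, $0\le\sigma\le1$. A *target* is an integer $m\le a(\ell)$ with $m\gg2^\ell$. Constants may depend on the constant in this last relation.

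3.1. *Barriers.* Define a variable $H$, a scale $\omega$ and a function $\kappa$ as follows.

| | $H$ | $\omega$ | $\kappa(t)$ |
|---|---|---|---|
| $\sigma=1$ | $S^*$ | $\ell^{-1/2}$ | $(1+t)^{-3/2}(1+\ell-t)^{-1/2}$ |
| $0<\sigma<1$ | $\max(S^*,Y)$ | $\ell^{-3/2}$ | $(1+t)^{-3/2}(1+\ell-t)^{-3/2}$ |
| $\sigma=0$ | $Y$ | $\ell^{-1/2}$ | $(1+t)^{-1/2}(1+\ell-t)^{-3/2}$ |

In each case $\kappa(\ell)+\int_0^\ell\kappa(t)\,dt\ll\omega$. Let $G_M=\{H\le M\}$ for $M\ge1$. Adding or removing one point changes $S^*$ and $Y$ by at most 1. Thus each use of the Mecke formula replaces $G_M$ at worst by $G_{M+1}$.

LEMMA 3.1. *For $0\le t\le\ell$, $j\ge0$ and $q=0,1,2$,*

$$(6)\qquad \mathbb E[T(A_t)^q;G_M]\ll M^32^{qt}\omega,$$

$$(7)\qquad \mathbb P(G_M,\ S^*-S_t\le j)\ll(M+j)^6\kappa(t),$$

$$(8)\qquad \mathbb E[2^{S_t-S^*};G_M]\ll M^6\kappa(t).$$

PROOF. For $q=0$, (6) is Corollary A.2(ii). The other cases follow by the Mecke formula.

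For (7), cut the path at $t$ into two independent pieces. The first has maximum at most $S^*$ and ends within $j$ of its maximum. The second rises by at most $j$ and ends within $Y$ of its maximum. Apply Corollary A.2(ii) to each. Summing (7) against $2^{-j}$ gives (8). □

LEMMA 3.2. *There are numbers $\varepsilon_M\to0$ such that, for every target $m$,*

$$\mathbb E[2^{-\sigma S_\ell};m\in\Sigma(A)]\ll\omega,\qquad \mathbb E[2^{-\sigma S_\ell};m\in\Sigma(A),\,G_M^c]\le\varepsilon_M\omega .$$

PROOF. We have $2^{-\sigma S_\ell}=2^{Y}2^{-\sigma S^*-(1-\sigma)Y}\le2^Y2^{-cH}$ for some $c=c(\sigma)>0$. It is therefore enough to show that

$$(9)\qquad \mathbb E[2^Y;m\in\Sigma(A),\,G_M]\ll M^6\omega .$$

If $m\in\Sigma(A)$, then $\sum_{t\in A}a(t)\mathbf 1\{m-a(t)\in\Sigma(A-t)\}\ge m$. By (3), the left side of (9) is $\ll2^{-\ell}\mathbb E[2^Y|\Sigma(A)|;G_{M+1}]$. Let $t^*$ be the first time at which $S$ attains its maximum. Since $|\Sigma(A)|\le2^{|A|-|A_{t^*}|}(1+T(A_{t^*}))$,

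$$2^{Y-\ell}|\Sigma(A)|\le1+\sum_{t\in A,\ t\le t^*}2^{t-t^*}.$$

Apply the Mecke formula to the last sum. Suppose the path of $A+t$ has its maximum at $s\ge t$, and let $i=\lfloor s-t\rfloor$. The path of $A$ is then within 1 of its maximum at time $s$, hence within 2 at time $(t+i+1)\wedge\ell$. By (7), the expectation of the sum on $G_{M+1}$ is

$$\ll M^6\sum_{i\ge0}2^{-i}\int_0^\ell\kappa((t+i+1)\wedge\ell)\,dt\ll M^6\omega .\qquad\square$$

3.2. *Coincidences.* Fix targets $m\le m'$ and an interval $I$, possibly empty. Consider pairs $U\ne U'$ of subsets of $A$ which agree on $I$ and satisfy $T(U)=m$, $T(U')=m'$. Put $h=T(U'\setminus U)$. Then $h\ge1$, and all labels in $U\triangle U'$ are at most $h$.

Let $Q_i$ be the number of such pairs with $\lceil\ell_h\rceil=i$. These pairs have $U\triangle U'\subset A_i$ and $h\gg2^i$. For $i=\lceil\ell\rceil$ we read $S_i$ and $\kappa(i)$ as $S_\ell$ and $\kappa(\ell)$.

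LEMMA 3.3. *If $\sigma>0$, then*

$$\mathbb E[2^{|A_i\cap I|-S_\ell}Q_i;G_M]\ll_M\kappa(i).$$

PROOF. For each pair write

$$1=\sum_{t\in U}\ \sum_{t'\in U'\setminus U}\frac{a(t)a(t')}{mh},$$

and remove the distinct points $t,t'$ by the Mecke formula. Once we know the reduced subsets and whether $t\in U'$, the equation $T(U)=m$ determines $a(t)$. The equation $T(U')=m'$ then determines $a(t')$. A reduced configuration $A$ has at most $2^{|A|+|A_i\setminus I|}$ admissible pairs of subsets. The expectation is therefore

$$\ll2^{-\ell-i}\,\mathbb E[2^{|A|+|A_i|-S_\ell};G_{M+2}]\ll\mathbb E[2^{S_i};G_{M+2}].$$

Now use (8) and $S^*\le M+2$. □

**4. The oscillatory range.** Here $0<\sigma<1$, $\ell=\ell_k$ and $\mathcal E=\{k\in\Sigma(A)\}$. Note that $G_M$ and $\omega=\ell^{-3/2}$ are the same for all these $\sigma$.

4.1. *An occupancy lemma.* Let $\mathbf a=(a_1,\dots,a_N)$ be the labels of independent uniform points of $(s,s+b]$, where $b\ge1$. Let $g$ be a nonnegative integer-valued function on $\mathbb Z$ with $g(0)=0$, and put

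$$\mathcal S=\{v\in\{0,1\}^N:g(v\cdot\mathbf a)>0\},\qquad \Delta=\mathbb E\sum_{v}(g(v\cdot\mathbf a)-1)^+ .$$

LEMMA 4.1. *For all $\lambda_0,\varepsilon>0$ there is $\eta\in(0,1)$ with the following property. Suppose that $N\ge1/\eta$, $\Delta\le\eta$, $0\le\lambda\le\lambda_0$ and $y=\lfloor\eta a(s)\rfloor\ge1$. Suppose also that*

$$(10)\qquad \Bigl|\frac{2^N}{y}\sum_{z\in J}g(z)-\lambda\Bigr|\le\eta$$

*for every interval $J$ of $y$ integers in $[0,(N+1)2^{s+b}]$. Then $|\mathbb P(\mathcal S=\varnothing)-e^{-\lambda}|\le\varepsilon$.*

PROOF. Consider a sequence of such data with $\eta\to0$ and $\lambda$ convergent. By the method of moments, it suffices to show that the $r$th factorial moment of $|\mathcal S|$ is $\lambda^r+o(1)$. Constants may depend on $r$ and $\lambda_0$.

Put $y_0=a(s)$. The mass function $\pi$ of $a_1$ satisfies $\pi(j)\le1/(bj\log2)$, with equality in the interior of its support. Hence $\sum_j|\pi(j+1)-\pi(j)|\ll1/y_0$. Tiling the support with intervals of length $y$ gives

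$$(11)\qquad 2^N\mathbb Eg(z+a_1)=\lambda+O(\eta),\qquad0\le z\le(N-1)2^{s+b}.$$

Next, for linearly independent $v_1,\dots,v_r$,

$$(12)\qquad \mathbb E\prod_{i\le r}g(v_i\cdot\mathbf a)\ll2^{-Nr}.$$

Indeed, choose $r$ coordinates giving an invertible minor and condition on the others. Split the support of $\pi$ into blocks of length $y_0$. The maxima of $\pi$ on these blocks add up to $O(1/y_0)$. Each product of $r$ blocks is mapped injectively into a product of intervals of length at most $ry_0$. By (10), the sum of $g$ over the attainable part of each such interval is $O(y_02^{-N})$. This proves (12).

A subspace of dimension $j$ contains at most $2^j$ vectors of $\{0,1\}^N$, and $0\notin\mathcal S$. Classifying tuples by their rank, we see from (12) that every moment of $|\mathcal S|$ stays bounded.

Call $(v_1,\dots,v_r)$ *generic* if all $2^r$ patterns occur among the columns of the matrix with these rows. The proportion of nongeneric tuples is at most $2^r(1-2^{-r})^N=o(1)$. So, by (12), with probability $1-o(1)$ every linearly independent tuple in $\mathcal S$ of length at most $r$ is generic.

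The span of a generic tuple contains no further nonzero vector of $\{0,1\}^N$. The unit columns force the coefficients to be 0 or 1, and the column of ones allows at most one coefficient 1. By induction, with probability $1-o(1)$ every $r$-tuple of distinct elements of $\mathcal S$ is generic. Since the moments are bounded, the factorial moment differs by $o(1)$ from the expected number of generic $r$-tuples in $\mathcal S$.

For a generic tuple, select one column equal to each unit vector and condition on the remaining coordinates of $\mathbf a$. The $r$ sums become independent, so (11) gives $\mathbb E\prod g(v_i\cdot\mathbf a)=2^{-Nr}(\lambda^r+O(\eta))$. By the same independence, replacing $g$ with $\mathbf 1\{g>0\}$ changes this expectation by

$$\ll2^{-N(r-1)}\sum_{i\le r}\mathbb E(g(v_i\cdot\mathbf a)-1)^+ .$$

Summed over the tuples, this error is $O(\Delta)$. □

4.2. *The local density.* For an integer $u$, let $D=A\cap(\ell-u,\ell]$. For an interval of integers $J$ put

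$$\rho_u(J)=\frac{2^{\ell-|D|}}{|J|}\sum_{z\in J}r_D(k-z),\qquad \rho_u=\rho_u\bigl([0,2^{\ell-u})\bigr).$$

LEMMA 4.2. *Fix $M,L\ge1$. Let $u$ be sufficiently large and $\ell\ge2u$. For intervals $J\subset[0,L2^{\ell-u}]$ with $|J|\ge2^{\ell-u}/L$,*

$$\mathbb E[\rho_u(J);G_M]\ll_M\omega,\qquad \mathbb E[|\rho_u(J)-\rho_u|;G_M]\ll_{M,L}u^{-3/4}\omega .$$

*Moreover, with the supremum taken over these intervals, for each $\eta>0$,*

$$(13)\qquad \lim_{u\to\infty}\limsup_{k\to\infty}\ \omega^{-1}\mathbb P\Bigl(G_M,\ \sup_J|\rho_u(J)-\rho_u|>\eta\Bigr)=0 .$$

PROOF. The mass function $\varphi_D=2^{-|D|}r_D$ satisfies

$$(14)\qquad m\varphi_D(m)=\tfrac12\sum_{t\in D}a(t)\varphi_{D-t}(m-a(t)).$$

By (3) and (6), $\mathbb E[2^\ell\varphi_D(m);G_M]\ll_M\omega$ for $m\ge k/2$. This proves the first bound.

Write $\rho_u(J)-\rho_u=2^\ell(\psi*\varphi_D)(k)$, where $\psi$ is the difference of two uniform mass functions. Replacing $\varphi_D(m)$ by $(m/k)\varphi_D(m)$ costs $O_{M,L}(2^{-u}\omega)$ in expectation. Then (14) and (3) give

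$$\mathbb E[|\rho_u(J)-\rho_u|;G_M]\ll_{M,L}\mathbb E[\|\psi*\varphi_D\|_1;G_{M+1}]+2^{-u}\omega .$$

The convolution is supported in $[0,T(A)+k]$. By the Cauchy–Schwarz inequality, (6) and Parseval's identity, it is enough to prove, for every $M$,

$$(15)\qquad 2^\ell\int_{-1/2}^{1/2}|\widehat\psi(\xi)|^2\,\Psi(\xi)\,d\xi\ll_{M,L}u^{-3/2}\omega,\qquad \Psi(\xi)=\mathbb E\Bigl[\prod_{t\in D}\cos^2(\pi a(t)\xi);G_M\Bigr].$$

Let $X_i$ count the points of $A$ in the block $(\ell-i,\ell-i+1]$. Moving points within these blocks takes $G_M$ into $G_{M+1}$. For a uniform point $t$ of the $i$th block, summation by parts gives $|\mathbb E\cos(2\pi a(t)\xi)|\ll2^{i-\ell}/|\xi|$. Hence, if $1\le j\le u$ and $|\xi|\ge2^{j-\ell}$,

$$\Psi(\xi)\le\mathbb E\Bigl[\prod_{i\le j}2^{-X_i}(1+c_i)^{X_i};G_{M+1}\Bigr],\qquad c_i=O(2^{i-j}).$$

Up to the bounded factor $e^{\sum c_i}$, weighting by $\prod(1+c_i)^{X_i}$ amounts to adding an independent Poisson process $\Xi$ of bounded total intensity. Removing $\Xi$ again can only increase $\prod2^{-X_i}$, and it replaces $G_{M+1}$ by $G_{M+1+|\Xi|}$. Also,

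$$\prod_{i\le j}2^{-X_i}=2^{-j}\,2^{Y}\,2^{S_{\ell-j}-S^*}.$$

As $|\Xi|$ has bounded exponential moments, (8) yields $\Psi(\xi)\ll_M2^{-j}j^{-3/2}\omega$. For all $\xi$ we have $\Psi(\xi)\ll_M\omega$.

Finally, $|\widehat\psi(\xi)|\ll L2^{\ell-u}|\xi|$ and $\int|\widehat\psi|^2\ll L2^{u-\ell}$. A dyadic decomposition bounds the left side of (15) by a constant times

$$\omega\sum_{0\le j<u}(1+j)^{-3/2}4^{j-u}+\omega u^{-3/2}\ll\omega u^{-3/2}.$$

For (13), divide $[0,L2^{\ell-u}]$ into a large fixed number of nearly equal cells and apply the second bound to each. Every $J$ lies between two unions of cells whose lengths have ratio as close to 1 as we please. The first bound controls the resulting error. □

4.3. *The limit.* Let $B=A_u$ and $\tau_u=2^{-|B|}|\Sigma(B)|\le1$.

PROPOSITION 4.3. *For every $M$,*

$$\lim_{u\to\infty}\limsup_{k\to\infty}\ \sup_x\ \omega^{-1}\Bigl|\mathbb P(\mathcal E,G_M,S_\ell=x)-\mathbb E[1-e^{-2^x\tau_u\rho_u};G_M,S_\ell=x]\Bigr|=0 .$$

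PROOF. Put $\lambda=2^{S_\ell}\tau_u\rho_u$, $I=(\ell-u-b,\ell-u]$, $C=A\cap I$ and $N=|C|$. We condition on $A\setminus C$ and $N$, which determine $\lambda$ and $S_\ell$. Set

$$g(z)=\#\{V\subset A\setminus(B\cup C):k-z-T(V)\in\Sigma(B)\}.$$

In the notation of Section 4.1, $\mathcal E=\{\mathcal S\ne\varnothing\}$. Fix $\varepsilon>0$. Since $|S_\ell|\le M$ on $G_M$, Lemma 4.2 provides $\lambda_0$, independent of $u$ and $b$, with $\mathbb P(G_M,\lambda>\lambda_0)\le\varepsilon\omega$. Take $\eta$ from Lemma 4.1. We bound the remaining exceptional events in turn, with constants depending on $M$.

(a) The event $G_M$ says that $S_t\le\min(M,S_\ell+M)$ for all $t$. Let $G'$ require this for $t\notin I$, together with $S_{\ell-u}+b\le\min(M,S_\ell+M)$. Then $G'\subset G_M$, and $G'$ is determined by the conditioning. On $G_M\setminus G'$ we have $S^*-S_{\ell-u}\le b$. By (7), $\mathbb P(G_M\setminus G')\ll b^6u^{-3/2}\omega$.

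(b) On $G_M$, cutting $I$ out of the time axis leaves a path with $H\le M+|N-b|$. That path is independent of $N$. Hence, for large $k$,

$$\mathbb P(G_M,\,N\notin[b/2,2b])\ll\omega\,\mathbb E[(1+|N-b|)^3;N\notin[b/2,2b]],$$

and the last expectation tends to 0 as $b\to\infty$.

(c) Weighting the points of a subset by their labels and using (3) gives $\mathbb E[2^Nr_{A\setminus C}(k);G_M]\ll\omega$. So $\mathbb P(G_M,N\ge b/2,g(0)>0)\ll2^{-b/2}\omega$.

(d) Two sets counted by $g(v\cdot\mathbf a)$ produce two subsets of $A$ with total $k$ which agree on $I$ and differ above $u$. Thus $\sum_v(g(v\cdot\mathbf a)-1)^+\le\sum_{i>u}Q_i$. By Lemma 3.3,

$$\mathbb E[\Delta;G',N\ge b/2]\ll\sum_{u<i<\ell-u}\kappa(i)+2^{-b/2}\sum_{i\ge\ell-u}\kappa(i)\ll(u^{-1/2}+2^{-b/2})\omega .$$

(e) The normalized sum in (10) equals $2^{S_\ell}\tau_u$ times an average of values $\rho_u(J+z)$ with $0\le z\le T(A_{\ell-u})$. By (6), $T(A_{\ell-u})\le L2^{\ell-u}/2$ outside a part of $G_M$ of probability $O(\omega/L)$. If $N\le2b$ and $L$ is large in terms of $b$ and $\eta$, all these intervals are covered by (13), which we apply with $2^{-M}\eta$.

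Choose first $b$, then $L$, then $u$ large, and let $k\to\infty$. The hypotheses of Lemma 4.1 then hold on an event which is determined by the conditioning and exhausts $G_M$ up to probability $O(\varepsilon\omega)$. On that event the conditional probability of $\mathcal E$ is within $\varepsilon$ of $1-e^{-\lambda}$. □

To pass to the limit, describe the points near $\ell$ by their *depths* $s=\ell-t$. For all $k$ these can be taken from one Poisson process on $[0,\infty)$. Let $R_s=S_\ell-S_{\ell-s}$, and put

$$Z_{u,M}=(M-S_u)\mathbf 1\{S_u^*\le M\},\qquad Z'_{u,M}=(M+R_u)\mathbf 1\Bigl\{\inf_{s\le u}R_s\ge-M\Bigr\}.$$

By optional stopping, both variables have mean at most $M+1$. By Corollary A.2(ii), both indicators have mean $O(Mu^{-1/2})$.

THEOREM 4.4. *There is a nonzero measure $\nu$ on $(0,\infty)$, with $\int y^s\nu(dy)<\infty$ for $0<s<1$, such that* (2) *holds for every $\theta\in(\theta_-,\theta_+)$ with*

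$$\Phi(z)=\int_0^\infty(1-e^{-zy})\,\nu(dy).$$

*The same formula holds for $i_\theta(n,k)$ as $k\to\infty$ and $n/k\to\infty$.*

PROOF. Put $F_k(x)=\ell^{3/2}\mathbb P(\mathcal E,S_\ell=x)$ for $x\in\mathbb Z-\ell$. By Lemma 3.2,

$$(16)\qquad F_k(x)\ll_s2^{sx}\qquad\text{for every }s\in(0,1).$$

As $k\to\infty$, we have $a(\ell-s)/k\to2^{-s}$ and $2^\ell/k\to e^\gamma$. So $\rho_u$ converges almost surely to

$$\bar\rho_u=2^{u-|D|}\,\#\Bigl\{V:0\le1-\sum_{s\in V}2^{-s}<e^\gamma2^{-u}\Bigr\},$$

where $V$ runs over subsets of the depths less than $u$. With $(\tau_u,Z_{u,M})$ independent of $(\bar\rho_u,Z'_{u,M})$, define

$$\Phi_{u,M}(z)=\sqrt{2/\pi}\ \mathbb E[(1-e^{-z\tau_u\bar\rho_u})Z_{u,M}Z'_{u,M}].$$

This is a Bernstein function of $z$. It is bounded by $(M+1)^2$ and increases with $M$.

Let $X<M$ be positive integers and $|x|\le X$. On $\{S_\ell=x\}$, the event $G_M$ is $\{S^*\le M_1\}$ with $M_1=\min(M,M+x)$. Both $M_1$ and $M_2=M_1-x$ lie in $[M-X,M]$. Given $B$ and $D$, the middle part of the path starts $M_1-S_u$ below the barrier and must end $M_2+R_u$ below it. Corollary A.2(i) and dominated convergence show that, uniformly in $x$,

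$$\ell^{3/2}\mathbb E[1-e^{-2^x\tau_u\rho_u};G_M,S_\ell=x]=\sqrt{2/\pi}\ \mathbb E[(1-e^{-2^x\tau_u\bar\rho_u})Z_{u,M_1}Z'_{u,M_2}]+O(M^2u^{-1/2})+o(1).$$

Combining this with Proposition 4.3 and Lemma 3.2, we obtain

$$(17)\qquad \Phi_{u,M-X}(2^x)-o(1)\le F_k(x)\le\Phi_{u,M}(2^x)+2^X\varepsilon_M+o(1),$$

where now $o(1)$ refers to $k\to\infty$ followed by $u\to\infty$.

By Helly's theorem, along some sequence $u\to\infty$ the functions $\Phi_{u,M}$ converge for every integer $M$. Let $\Phi_*$ be the increasing limit of these limits. Every real $x$ is a limit point of the sets $\mathbb Z-\ell_k$, so (16) and (17) give $\Phi_*(z)\ll_sz^s$ for $0<s<1$. By concavity, all the convergences are locally uniform on $(0,\infty)$. Thus (17) implies

$$(18)\qquad F_k(x)=\Phi_*(2^x)+o(1)\qquad\text{uniformly for bounded }x .$$

A finite pointwise limit of Bernstein functions is a Bernstein function ([10], Chapter 3). The bounds $\Phi_*(z)\ll_sz^s$ exclude constant and linear terms and give the stated moments of the Lévy measure.

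By (5), $p_\theta(k)=2^{-\delta\ell}\ell^{-3/2}\sum_x2^{-\sigma x}F_k(x)$. Using (16) with exponents on either side of $\sigma$, we may substitute (18) in this sum. Put $\Phi(z)=(\log2)^{3/2}\Phi_*(e^{-\gamma}z)$. Since $2^\ell\sim e^\gamma k$ and $\sigma-\delta=\theta_+-\theta$, we get

$$k^\delta(\log k)^{3/2}p_\theta(k)=f_\theta(\log_2k)+o(1).$$

By (1), $\nu\ne0$. So $f_\theta$ is continuous and strictly positive, and (2) follows. The last assertion is Lemma 2.1. □

THEOREM 4.5. *The set of $\theta\in(\theta_-,\theta_+)$ for which $f_\theta$ is constant has no accumulation point in $(\theta_-,\theta_+)$.*

PROOF. The Mellin transform

$$\mathcal M(s)=\int_0^\infty z^{-s-1}\Phi(z)\,dz=\frac{\Gamma(1-s)}s\int_0^\infty y^s\,\nu(dy)$$

is analytic in the strip $0<\operatorname{Re}s<1$. It is positive for real $s$, so its zeros are isolated. Unfolding the sum in (2) gives

$$\int_0^1f_\theta(y)e^{2\pi iy}\,dy=\frac{e^{\gamma(\theta_+-\theta)}}{\log2}\ \mathcal M\Bigl(\sigma+\frac{2\pi i}{\log2}\Bigr).$$

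If $f_\theta$ is constant, the right side vanishes. Finally, $\theta\mapsto\sigma$ is a homeomorphism of $(\theta_-,\theta_+)$ onto $(0,1)$. □

REMARK. Outside the exceptional set, $k^\delta(\log k)^{3/2}p_\theta(k)$ has a nondegenerate interval of limit points, and $p_\theta$ is not regularly varying. In particular, this happens for every $\theta\ne1$ in some neighborhood of 1.

**5. The lower critical point.** Now $\theta=\theta_-$, so $\mu=1/2$, $\sigma=1$, $G_M=\{S^*\le M\}$ and $\omega=\ell^{-1/2}$. With $B=A_u$ as before, put

$$\Lambda_d=\Sigma(B)\cup\{\beta-d:\beta\in\Sigma(B)\},\qquad \tau_{u,d}=2^{-|B|-1}|\Lambda_d|,\qquad \tau_{u,\infty}=\tau_u .$$

The shift by $d$ corresponds to the shifted exchanges used in [4] below the critical point.

THEOREM 5.1. *Let $\theta=\theta_-$, $k\to\infty$, and $n-2k\to d\in\{0,1,2,\dots,\infty\}$. Then*

$$\sqrt{\log k}\ \frac{i_\theta(n,k)}{\mathbb EI_{n,k}}\to c_d:=\sqrt{\frac{2\log2}\pi}\ \lim_{M\to\infty}\limsup_{u\to\infty}\mathbb E[\tau_{u,d}Z_{u,M}],$$

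*where $0<c_0=c_\infty/2\le c_d\le c_\infty<\infty$. Moreover,*

$$p_\theta(k)\sim\frac{c_\infty}{\Gamma(\theta)}\,k^{\theta-1}(\log k)^{-1/2}.$$

PROOF. Suppose first that $n/k$ is bounded. Take $\ell=\ell_n$, so that $k$ and $k'=n-k$ are targets. Let $\mathcal E$ be the event that $\Sigma(A)$ contains $k$ or $k'$. By (4) and (5),

$$(19)\qquad \frac{i_\theta(n,k)}{\mathbb EI_{n,k}}=\frac{\mathbb E[2^{-S_\ell};\mathcal E,T(A)<n]}{e_k+e_{k'}},\qquad e_m=\mathbb E[2^{-S_\ell}r_A(m);T(A)<n].$$

A uniformly chosen subset $V$ of $A$ and its complement $V'$ are independent Poisson processes of rate $1/2$. By (3), for $m\in\{k,k'\}$,

$$e_m=2^\ell\,\mathbb P(T(V)=m,\ T(V')<n-m)=\frac{2^\ell\theta}m\,\mathbb P(T(V)<m)\,\mathbb P(T(V')<n-m)\asymp1 .$$

Let $W$ count the sets $V\subset A\setminus B$ with $k-T(V)\in\Lambda_{n-2k}$. Then $\mathcal E=\{W\ge1\}$. Two such sets extend to subsets of $A$ which have totals in $\{k,k'\}$ and differ above $u$. Lemma 3.3, with $I$ empty, therefore gives

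$$\mathbb E[2^{-S_\ell}(W-\mathbf 1_{\mathcal E});G_M]\ll_M\sum_{i>u}\kappa(i)\ll u^{-1/2}\omega .$$

Together with Lemma 3.2, this shows that the numerator in (19) equals

$$(20)\qquad \mathbb E[2^{-S_\ell}W;G_M,T(A)<n]+O(\varepsilon_M\omega)+O_M(u^{-1/2}\omega).$$

Fix $u$ and $M$, and condition on $B$ with $S_u^*\le M$. Then $T(B)\le(u+M)2^u$ is bounded. Each element of $\Lambda_{n-2k}$ prescribes $T(V)=m-\beta$ with $m\in\{k,k'\}$ and $0\le\beta\le T(B)$. Its contribution to the conditional expectation in (20) is

$$(21)\qquad 2^{\ell-|B|}\,\mathbb P\bigl(T(V)=m-\beta,\ T(V')<n-m+\beta-T(B),\ G_M\mid B\bigr),$$

where now $V,V'$ are independent processes of rate $1/2$ on $(u,\ell]$.

Remove a point of $V$, weighted by its label, using the Mecke formula. The probability in (21) becomes $\theta/(m-\beta)$ times a quantity lying between two probabilities of the form

$$\mathbb P\bigl(T(V)<m+O(1),\ T(V')<n-m+O(1),\ G_{M'}\mid B\bigr),$$

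with $M'=M-1$ for the lower bound and $M'=M$ for the upper bound.

These three events are asymptotically independent. To see this, cut at $\ell'=\ell-\log\ell$. Crossing the barrier after $\ell'$ from a distance $j$ requires at least $j$ further points. By Corollary A.2(i), imposing the barrier only up to $\ell'$ therefore changes its probability by $O(\ell^{-3/2}\log^2\ell)=o(\omega)$. As in (6), given this shorter barrier, the labels up to $\ell'$ have expected total $O(2^{\ell'})=o(n)$. The points above $\ell'$ are independent of it, and the Dickman law is continuous.

It follows that (21) lies between the two quantities

$$2^{-|B|}e_m\bigl(\mathbb P(G_{M'}\mid B)+o(\omega)\bigr),\qquad M'=M-1,\ M .$$

If $d$ is finite, then $e_k\sim e_{k'}$. If $d=\infty$, the two parts of $\Lambda_{n-2k}$ are eventually disjoint. In either case the factors $2^{-|B|}e_m$ add up to $(\tau_{u,d}+o(1))(e_k+e_{k'})$. By Corollary A.2(iii), for large $k$,

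$$\sqrt\ell\ \mathbb E[\tau_{u,d}\,\mathbb P(G_{M'}\mid B)]=L(u,M')+O_M(u^{-1/2}),\qquad L(u,M):=\sqrt{2/\pi}\ \mathbb E[\tau_{u,d}Z_{u,M}].$$

Write $x_k$ for $\sqrt\ell$ times (19). Use the upper bound at level $M$ and the lower bound at level $M+1$, and let $u\to\infty$. This gives

$$\limsup_kx_k-O(\varepsilon_M)\le\limsup_uL(u,M)\le\liminf_kx_k+O(\varepsilon_{M+1}).$$

The sequence $x_k$ is bounded by Lemma 3.2. Letting $M\to\infty$ proves the convergence, since $\log k\sim\ell\log2$. The relations between the constants follow from $\tau_{u,0}=\tau_u/2\le\tau_{u,d}\le\tau_u$, and positivity follows from (1).

It remains to let $n/k\to\infty$. Counting fixed sets gives $\mathbb EI_{n,k}=h_kh_{n-k}/h_n$, where $h_j=\binom{j+\theta-1}j\sim j^{\theta-1}/\Gamma(\theta)$. Apply the case already proved with $n=Kk$, and let $K\to\infty$. Lemma 2.1 yields the formula for $p_\theta(k)$. The same lemma then gives the limit $c_\infty$ whenever $n/k\to\infty$. A general sequence is handled by passing to subsequences. □

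**6. The upper critical point and beyond.** Let $\mu\ge1$ and $\ell=\ell_k$. Take the depths from a Poisson process $s_1<s_2<\cdots$ of rate $\mu$. The numbers $2^{-s_j}$ form a Poisson process of intensity $\theta\,dx/x$ on $(0,1)$. Its set of subsums

$$\mathcal K=\Bigl\{\sum_jv_j2^{-s_j}:v_j\in\{0,1\}\Bigr\}$$

is the continuum model discussed by Arratia ([2], Section 22). Let $X_i$ count the depths in $[i-1,i)$, so that $R_i=X_1+\cdots+X_i-i$.

For $\mu=1$ and an integer $M\ge0$, put $\widehat G_M=\{R_i\ge-M\text{ for all integers }0\le i\le\ell\}$. Then $G_M\subset\widehat G_M\subset G_{M+1}$. The walk descends by at most 1 at each step, so the hitting time theorem gives

$$(22)\qquad \mathbb P(\widehat G_M)\sim(M+1)\sqrt{2/(\pi\ell)} .$$

Let $\mathbb Q_k$ be the law conditioned on $\widehat G_M$. By (22), the Markov property and Scheffé's lemma, $\mathbb Q_k$ converges in total variation on the first $i$ blocks, for each $i$. The limit is the law $\mathbb P^M$ which has, on these blocks, the density

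$$\frac{M+1+R_i}{M+1}\,\mathbf 1\Bigl\{\min_{j\le i}R_j\ge-M\Bigr\}.$$

For $\mu>1$, let $\widehat G_M$ be the sure event and $\mathbb Q_k=\mathbb P^M=\mathbb P_\mu$.

Define

$$\Theta_i=\sum_{j\ge i}\bigl(2^{R_i-R_j}+X_{j+1}2^{i-j}\bigr),$$

where under $\mathbb Q_k$ the sum stops at $\lfloor\ell\rfloor$. The tails of the series $\Theta_0$ tend to 0 in $\mathbb Q_k$-probability, uniformly in $k$. This follows from (6) and (8) if $\mu=1$, and from the law of large numbers if $\mu>1$. In particular, $\Theta_0<\infty$ almost surely under $\mathbb P^M$. Fix $K$ with $\mathbb P^0(\Theta_0\le K-1)>0$.

LEMMA 6.1. *For every $M$ and $m\ge1$,*

$$\lim_{u\to\infty}\liminf_{k\to\infty}\ \mathbb Q_k(X_i=m\text{ and }\Theta_i\le K\text{ for some }i\le u)=1 .$$

PROOF. In view of the convergence and the tail estimate just noted, it suffices to find, $\mathbb P^M$-almost surely, an index with $X_i=m$ and $\Theta_i\le K-1$. For $\mu>1$ this follows from the ergodic theorem.

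For $\mu=1$ we use Tanaka's decomposition [12], see also [1]. Since $\Theta_0<\infty$, we have $R_j\to\infty$. So infinitely many $i$ satisfy $R_i=\min_{j\ge i}R_j$. The density above shows that, given the first $i$ blocks and this equality, the later blocks have law $\mathbb P^0$. Hence the pieces between successive such indices are independent and identically distributed. With positive probability a piece consists of one block with count $m$ and ends at an index with $\Theta_i\le K-1$. The ergodic theorem applies again. □

Let $\Sigma^\varepsilon$ be the set of integers within distance $\varepsilon k$ of $\Sigma=\Sigma(A)$.

LEMMA 6.2. *For every $M$, $\lim_{\varepsilon\downarrow0}\limsup_{k\to\infty}\mathbb Q_k(k\in\Sigma^\varepsilon\setminus\Sigma)=0$.*

PROOF. Suppose $k\in\Sigma^\varepsilon\setminus\Sigma$ with $\varepsilon<1/2$, and choose $U$ with $|T(U)-k|\le\varepsilon k$. For each $t\in U$ we have $k-a(t)\in\Sigma^\varepsilon(A-t)\setminus\Sigma(A-t)$. By (3), at the cost of increasing $M$ by 1, it is enough to prove

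$$(23)\qquad \lim_{\varepsilon\downarrow0}\limsup_{k\to\infty}\ k^{-1}\,\mathbb E_{\mathbb Q_k}|\Sigma^\varepsilon\setminus\Sigma|=0 .$$

Fix $\eta>0$. We shall choose $m$ in terms of $\eta$ and $K$, and then $u$ so that the event of Lemma 6.1 has probability at least $1-\eta$ for large $k$. Condition on the block counts, and let $i\le u$ be the first index as in that lemma. The points are now independent and uniform in their blocks.

Put $y=a(\ell-i)$ and $F=\Sigma(A_{\ell-i})$. Then $F\subset[0,eKy]$. Take two independent uniform subsets of $A_{\ell-i}$. They agree on blocks $i+1,\dots,j$ with probability $2^{R_i-R_j+i-j}$. If they first differ in block $j+1$, their totals coincide with probability $O(2^{j-\ell})$. This bound is trivial for $j=\lfloor\ell\rfloor$, where it also covers complete agreement. Summing over $j$ shows that the totals coincide with probability $O(K/y)$. Given the labels, that probability is at least $1/|F|$. So $|F|\ge cy$ with probability at least $1-\eta$, for some $c=c(\eta,K)>0$.

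Condition on such a set $F$. The $m$ labels of block $i$ lie in $[y,3y]$. Each takes every value in an interval of length $(1+o(1))y$ with probability $\gg1/y$. Hence there are $r=r(K)$ and $z_0=O_K(y)$ such that a sum of $r$ of these labels takes every value in $[z_0,z_0+(eK+3)y]$ with probability at least $c'/y$, where $c'=c'(K)>0$.

Set aside $q$ groups of $r$ labels, and condition on the other labels, whose total we call $T_0$. If $z_0+eKy\le z\le T_0$, some partial sum $P$ of those other labels satisfies

$$z_0+eKy\le z-P\le z_0+(eK+3)y .$$

Each group independently has its sum in $z-P-F$ with probability at least $cc'$. Therefore $z\notin F':=\Sigma(A_{\ell-i+1})$ with probability at most $(1-cc')^q$.

Let $T_1=T(A_{\ell-i+1})\ge my$. Only $O_K(qy)$ integers of $[0,T_1]$ lie outside the range of $z$ just treated. Choose $q$ and then $m$ large. By Markov's inequality, with probability at least $1-\eta$ the set $F'$ misses at most $\eta T_1$ integers of $[0,T_1]$.

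Now $\Sigma$ is a union of translates of $F'$, and $\Sigma^\varepsilon$ is covered by the corresponding translates of $[-\varepsilon k,T_1+\varepsilon k]$. Since $T_1\gg2^{-u}k$, for small $\varepsilon$ at most a proportion $2\eta$ of each of these intervals lies outside $\Sigma$. A minimal subcover has multiplicity at most 2. Thus, with probability at least $1-3\eta$,

$$|\Sigma^\varepsilon\setminus\Sigma|\le4\eta\,(T(A)+3k).$$

In all cases $|\Sigma^\varepsilon|\le T(A)+3k$, and $T(A)/k$ has a bounded second moment under $\mathbb Q_k$. The double limit in (23) is therefore $O_M(\sqrt\eta)$, and $\eta$ is arbitrary. □

THEOREM 6.3. *For $\theta>\theta_+$, we have $p_\theta(k)\to\mathbb P_\mu(1\in\mathcal K)>0$. For $\theta=\theta_+$,*

$$\sqrt{\log k}\ p_\theta(k)\to\sqrt{\frac{2\log2}\pi}\ \lim_{M\to\infty}(M+1)\,\mathbb P^M(1\in\mathcal K)\in(0,\infty).$$

PROOF. The labels at bounded depth, divided by $k$, converge to the numbers $2^{-s_j}$. The normalized total of the labels at large depth is uniformly small in probability. Hence, under $\mathbb Q_k$, the variable $\operatorname{dist}(k,\Sigma)/k$ converges in distribution to $\operatorname{dist}(1,\mathcal K)$ under $\mathbb P^M$. By the portmanteau theorem and Lemma 6.2,

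$$\mathbb Q_k(k\in\Sigma)\to\mathbb P^M(1\in\mathcal K).$$

For $\mu>1$ this is the assertion. For $\mu=1$, multiply by (22) and let $M\to\infty$, using Lemma 3.2 with $\sigma=0$. In both cases positivity follows from (1). □

## APPENDIX

**A.1. Ballot estimates.** Given $|A|=N$, the points of $A$ are independent and uniform on $(0,\ell]$. Ford's theorem on generalized Smirnov statistics thus takes the following form, valid for any real $\ell>0$. The cases $a=0$ and $b=0$ follow by monotonicity.

THEOREM A.1 ([7], Theorem 1). *Uniformly in $N\ge1$, $a\ge0$ and $b=a+\ell-N\ge0$,*

$$\mathbb P(S^*\le a\mid|A|=N)=1-e^{-2ab/N}+O\Bigl(\frac{1+a+b}N\Bigr).$$

COROLLARY A.2. (i) *Let $a,b\ge0$ with $a+\ell-b$ an integer. Then*

$$\mathbb P(S^*\le a,S_\ell=a-b)\ll(1+a)(1+b)(1+\ell)^{-3/2}.$$

*If $a,b$ lie in a bounded set and $\ell$ is sufficiently large, then*

$$\ell^{3/2}\,\mathbb P(S^*\le a,S_\ell=a-b)=\sqrt{2/\pi}\,ab+O(1+a+b).$$

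(ii) *For $M\ge1$,*

$$\mathbb P(S^*\le M)+\mathbb P(Y\le M)\ll M(1+\ell)^{-1/2},\qquad \mathbb P(S^*\le M,Y\le M)\ll M^3(1+\ell)^{-3/2}.$$

(iii) *If $a\ge0$ lies in a bounded set and $\ell$ is sufficiently large, then $\sqrt\ell\ \mathbb P(S^*\le a)=\sqrt{2/\pi}\,a+O(1)$.*

*All the implied constants are absolute.*

PROOF. We may assume $\ell\ge1$. The conditional probability in Theorem A.1 is $\ll(1+a)(1+b)/(N+1)$, also for $N=0$. Moreover,

$$\frac{\mathbb P(|A|=N)}{N+1}=\frac{\mathbb P(|A|=N+1)}\ell\ll\ell^{-3/2}.$$

This and Stirling's formula give (i). Summing over $N$ with $a=M$, or with $b=M$, gives $O(M(M+\sqrt\ell)/\ell)$. That proves the first bound in (ii), which is trivial for $M>\sqrt\ell$. The second bound follows by summing (i) with $a=M$ and $b\le2M$. For (iii), average Theorem A.1 over $N$ and use $\mathbb E(a+\ell-|A|)^+\sim\sqrt{\ell/(2\pi)}$. □
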